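\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\LIP}{{\rm LIP}_{bs}(\X)}
\newcommand{\Test}{{\rm Test}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\A}{\mathscr A}
\newcommand{\V}{\mathscr V}
\newcommand{\NN}{\mathscr N}
\newcommand{\F}{\mathscr F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\hfill\(\blacksquare\)}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1.}}

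\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Testing the Sobolev property along \(n\) orthogonal directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev space, test plan, \(\RCD\) space, absolute continuity on lines}
\subjclass[2020]{53C23, 46E36}

\begin{document}

\begin{abstract}
We prove that Beppo Levi's characterisation of Sobolev functions holds on every \(\RCD(K,N)\) space of essential dimension \(n\geq2\), with the same number of directions as in \(\R^n\). There are \(n\) pairwise orthogonal Sobolev vector fields such that, for every \(p\in(1,\infty)\), an \(L^p\) function is Sobolev if and only if it is absolutely continuous along almost every integral curve of each field, with derivatives in \(L^p\). Its minimal weak upper gradient is then the Euclidean norm of these \(n\) derivatives. We also show that the gradient flows of \(n\) generic test functions detect the Sobolev space, while \(n-1\) vector fields never do.
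\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The oldest description of Sobolev functions goes back to B.~Levi \cite{Levi}. A function \(f\in L^p(\R^n)\) belongs to \(W^{1,p}(\R^n)\) exactly when it has a representative that is absolutely continuous on almost every line parallel to a coordinate axis, with partial derivatives in \(L^p\). In that case
\begin{equation}\tag{\(\star\)}\label{eq:levi}
|\nabla f|^2=|\partial_1f|^2+\dots+|\partial_nf|^2.
\end{equation}
Thus \(n\) families of curves decide whether \(f\) is Sobolev, and they also compute its gradient.

A metric measure space \((\X,\sfd,\mm)\) has no coordinate lines. The theories of Shanmugalingam \cite{Sha} and of Ambrosio--Gigli--Savar\'e \cite{AGS13}, both equivalent to that of Cheeger \cite{Che}, replace them by all rectifiable curves, up to a negligible family. In \cite{AGS13} negligibility is measured by the totality of \textbf{test plans}, which are probability measures on curves that do not concentrate mass. One would like to know how much of Levi's economy can be recovered.

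Pasqualetto \cite{Pas} proved that, if \(W^{1,p}(\X)\) is separable, then one \textbf{master test plan} identifies the minimal weak upper gradient \(|Df|_p\) of every Sobolev function. On \(\RCD\) spaces he built such a plan from the gradient flows of a dense set of functions. With Levi's theorem as the model, he asked whether a single plan can also decide which functions are Sobolev \cite[Problem 2.7]{Pas}. Gigli and Nobili \cite{GN} found such a plan on every metric measure space, and Nobili, Pasqualetto and Schultz \cite{NPS} treated BV functions. These plans are sums of countably many others, and they move in infinitely many directions.

Finitely many families of curves are known to determine the differential of a function that is \emph{already known} to be Lipschitz or Sobolev, on Lipschitz differentiability spaces by Bate \cite{Bate} and on spaces of finite Hausdorff dimension by Eriksson-Bique and Soultanis \cite{EBS}. Such families need not detect the Sobolev property, because they may fail to cross a null set where the function jumps.

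\medskip
In this paper we show that Levi's theorem holds in full under a lower Ricci curvature bound. Let \((\X,\sfd,\mm)\) be an \(\RCD(K,N)\) space of essential dimension \(n\geq2\), possibly collapsed and possibly with boundary. We construct pairwise orthogonal Sobolev vector fields \(v_1,\dots,v_n\), and test plans \(\ppi_1,\dots,\ppi_n\) concentrated on their integral curves, such that for every \(p\in(1,\infty)\)
\[
W^{1,p}(\X)=\bigcap_{i=1}^nW^{1,p}_{\ppi_i}(\X),\qquad
|Df|_p^2=\sum_{i=1}^n|Df|_{\ppi_i,p}^2 .
\]
Here \(W^{1,p}_{\ppi}(\X)\) and \(|Df|_{\ppi,p}\) are the Sobolev space and the minimal weak upper gradient defined by the curves of \(\ppi\) alone. This is Theorem \ref{thm:levi}, and the second formula is the counterpart of \eqref{eq:levi}. In Theorem \ref{thm:flows} we show that the regular Lagrangian flows of the gradients of \(n\) generic test functions also determine \(W^{1,p}(\X)\) and the gradient operator. By Proposition \ref{prop:optimal}, the number \(n\) cannot be lowered on any such space.

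The statement cannot be reduced to the Euclidean one by charts, since a collapsed \(\RCD\) space may have no open subset that is a manifold \cite{HNW}. Nor can one hope for a frame that never degenerates: already on \(\mathbb S^2\), two smooth vector fields are typically dependent along a curve. The problem is to show that a function cannot jump, unnoticed, across the set where the frame degenerates. The proof has four parts.
\begin{itemize}
\item[a)] We take \(n\) random test functions and orthogonalise their gradients without dividing, so that the resulting fields \(v_i\) remain Sobolev.
\item[b)] The set where \(v_{k+1}\) fails to provide a new direction lies in level sets of Sobolev functions, and the levels are among the random parameters. For almost every level, either such a set is crossed by \(v_1\), or it can be discarded. This is a nonsmooth form of parametric transversality; see Proposition \ref{prop:generic}.
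\item[c)] A downward induction on \(k\) shows that integration by parts along \(v_1,\dots,v_n\) implies integration by parts along all test vector fields; see Theorem \ref{thm:frame}. The induction uses no information on the singular set of \(\X\).
\item[d)] The divergence of \(v_i\) is only in \(L^2\), so the existence theorem for regular Lagrangian flows does not apply to it. We construct \(\ppi_i\) by the superposition principle; see Proposition \ref{prop:plan}.
\end{itemize}
The curvature bound enters through the second-order calculus of Savar\'e \cite{Sav} and Gigli \cite{Gig}. We do not know whether a similar theorem holds without it; cf.\ Problem \ref{pb:general}.

\section{Preliminaries}

\subsection{Sobolev spaces and test plans}
Throughout, \((\X,\sfd)\) is a complete separable metric space and \(\mm\) is a boundedly finite Borel measure with full support. We write \(\LIP\) for the Lipschitz functions with bounded support. The exponents \(p,q\in(1,\infty)\) are conjugate. We denote by \(W^{1,p}(\X)\) the Sobolev space of \cite{Che,AGS13}. Recall that if \(f_k\to f\) and \(G_k\to G\) in \(L^p(\mm)\), with \(f_k\in W^{1,p}(\X)\) and \(|Df_k|_p\leq G_k\), then \(f\in W^{1,p}(\X)\) and \(|Df|_p\leq G\).

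Let \(\e_t(\gamma)\coloneqq\gamma_t\). A Borel probability measure \(\ppi\) on \(C([0,1],\X)\) is a \textbf{\(q\)-test plan} if \((\e_t)_\#\ppi\leq C\mm\) for some \(C\) and all \(t\), and \(\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi<\infty\). It is an \textbf{\(\infty\)-test plan} if moreover it is concentrated on equi-Lipschitz curves.

\begin{definition}[\cite{Pas}]
Let \(\Pi\) be a family of \(q\)-test plans and \(f\in L^p(\mm)\). A non-negative \(G\in L^p(\mm)\) is a \textbf{\((\Pi,p)\)-weak upper gradient} of \(f\) if, for every \(\ppi\in\Pi\) and \(\ppi\)-a.e.\ \(\gamma\), we have \(f\circ\gamma\in W^{1,1}(0,1)\) and
\[
|(f\circ\gamma)'_t|\leq G(\gamma_t)|\dot\gamma_t|\quad\text{for a.e.\ }t .
\]
The functions admitting such a \(G\) form the space \(W^{1,p}_\Pi(\X)\), and the smallest \(G\) is denoted by \(|Df|_{\Pi,p}\). If \(\Pi=\{\ppi\}\), we write \(\ppi\) in place of \(\Pi\).
\end{definition}

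By \cite{AGS13}, \(W^{1,p}(\X)\subseteq W^{1,p}_\Pi(\X)\) and \(|Df|_{\Pi,p}\leq|Df|_p\) for every \(\Pi\).

\subsection{Calculus on \texorpdfstring{\(\RCD\)}{RCD} spaces}\label{ss:calculus}
From now on we assume that
\begin{equation}\label{eq:standing}
\begin{gathered}
(\X,\sfd,\mm)\text{ is an }\RCD(K,\infty)\text{ space whose tangent module}\\
\text{has constant dimension }n,\text{ with }2\leq n<\infty.
\end{gathered}
\end{equation}
By \cite{BS}, this covers every \(\RCD(K,N)\) space with \(N<\infty\) and essential dimension at least two. Those of essential dimension one are weighted one-dimensional manifolds \cite{KL}. After fixing a measurable orthonormal basis, we regard vector fields as \(\mm\)-a.e.\ defined maps \(\X\to\R^n\). We write \(L^p(T\X)\) for those whose norm is in \(L^p(\mm)\).

\subsubsection{Independence of the exponent}
By \cite{GH}, if \(f\in W^{1,2}(\X)\cap L^p(\mm)\) and \(|\nabla f|\in L^p(\mm)\), then \(f\in W^{1,p}(\X)\) and \(|Df|_p=|\nabla f|\). Since \(L^p(T\X)\) is reflexive, Mazur's lemma then shows that \(\LIP\) is strongly dense in \(W^{1,p}(\X)\). Hence \(\nabla\) extends to a linear map \(W^{1,p}(\X)\to L^p(T\X)\) with \(|\nabla f|=|Df|_p\).

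\subsubsection{Test functions}
Let
\begin{align*}
\Test(\X)&\coloneqq\{h\in D(\Delta)\cap L^\infty(\mm):|\nabla h|\in L^\infty(\mm),\ \Delta h\in W^{1,2}(\X)\},\\
\Test^\infty(\X)&\coloneqq\{h\in\Test(\X):\Delta h\in L^\infty(\mm)\}.
\end{align*}
We use the following facts from \cite{Sav,Gig}. Both spaces are algebras, they are dense in \(W^{1,2}(\X)\), and their elements have Lipschitz representatives. For \(h,h'\in\Test(\X)\) we have \(\|\Hess h\|_2^2\leq\|\Delta h\|_2^2+|K|\|\nabla h\|_2^2\), and \(\la\nabla h,\nabla h'\ra\in W^{1,2}(\X)\) with
\begin{equation}\label{eq:hess}
\d\la\nabla h,\nabla h'\ra=\Hess h(\nabla h',\cdot)+\Hess h'(\nabla h,\cdot).
\end{equation}
The space \(\Test^\infty(\X)\) is complete for the norm
\[
\|h\|_{\rm T}\coloneqq\|h\|_\infty+\|\nabla h\|_\infty+\|\Delta h\|_\infty+\|h\|_{W^{1,2}}+\|\Delta h\|_{W^{1,2}}.
\]

We fix a countable \(\mathbb Q\)-linear subspace \(\{g_j\}_{j\in\N}\) of \(\Test^\infty(\X)\) with the following property:
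\begin{equation}\label{eq:dense}
\begin{gathered}
\text{every }h\in\Test(\X)\text{ is the limit, in the graph norm of }\Delta,\\
\text{of a sequence in }\{g_j\}_j\text{ with uniformly bounded gradients.}
\end{gathered}
\end{equation}
To obtain it, take the \(\mathbb Q\)-span of countable graph-dense subsets of the sets \(\{g\in\Test^\infty(\X):\|\nabla g\|_\infty\leq L\}\), \(L\in\N\), and approximate \(h\) by its heat flow mollified in time. Since gradients generate the tangent module, \(\{\nabla g_j(x)\}_j\) is dense in \(\R^n\) for \(\mm\)-a.e.\ \(x\).

\subsubsection{Sobolev vector fields}
Define
\[
\A\coloneqq\R+\big(W^{1,2}(\X)\cap L^\infty(\mm)\big),\qquad
\V\coloneqq\Big\{\sum_{l=1}^ma_l\nabla h_l:m\in\N,\ a_l\in\A,\ h_l\in\Test(\X)\Big\}.
\]
The algebra \(\A\) is stable under composition with locally Lipschitz functions, and \(\V\) is an \(\A\)-module. Every \(w=\sum_la_l\nabla h_l\in\V\) is in \(L^2\cap L^\infty\). Its divergence and its covariant derivative \(\nabla w=\sum_l(\nabla a_l\otimes\nabla h_l+a_l\Hess h_l)\) are in \(L^2\). For \(a\in\A\) and \(w,w'\in\V\), the Leibniz rule and \eqref{eq:hess} give
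\begin{equation}\label{eq:kato}
\dv(aw)=a\dv w+\la\nabla a,w\ra,\qquad\la w,w'\ra\in\A,\qquad
\big|\nabla|w|^2\big|\leq2|w||\nabla w|.
\end{equation}

\subsubsection{Heat flows}
Let \({\sf P}_t\) be the heat flow on functions and \({\sf H}_t\) the Hodge heat flow on vector fields. Let \(w\in\V\) and \(t>0\). By \cite[Sections 3.5 and 3.6]{Gig}, there are \(w_k\in\V\) such that \(w_k\), \(\dv w_k\) and \(\nabla w_k\) converge in \(L^2\) to \({\sf H}_tw\), \(\dv{\sf H}_tw\) and \(\nabla{\sf H}_tw\), respectively. Moreover,
\begin{equation}\label{eq:hodge}
\dv{\sf H}_tw={\sf P}_t\dv w,\qquad|{\sf H}_tw|\leq e^{-Kt}\,{\sf P}_t|w| .
\end{equation}
The identity is dual to \({\sf H}_t\nabla=\nabla{\sf P}_t\). The estimate is the Hess--Schrader--Uhlenbrock inequality, proved on \(\RCD(K,\infty)\) spaces by Braun \cite{Bra}.

\subsection{Integration by parts}
An \textbf{admissible pair} \((f,\omega)\) consists of a function \(f\in L^\infty(\mm)\) with bounded support and a vector field \(\omega\in L^1(T\X)\). Given such a pair, we put
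\[
\Lambda(w)\coloneqq\int f\dv w+\la\omega,w\ra\,\d\mm,\qquad
\NN\coloneqq\{w\in\V:\Lambda(aw)=0\text{ for all }a\in\A\}.
\]
Thus \(\NN\) is the \(\A\)-module of fields along which \(\omega\) is the weak derivative of \(f\). We shall always use the cut-off function
\[
\theta(r)\coloneqq\min\{(r-1)^+,1\},
\]
which vanishes for \(r\leq1\) and equals \(1\) for \(r\geq2\).

\begin{lemma}\label{lem:trunc}
Let \(w\in\V\). Then \(\dv w=0\) a.e.\ on \(\{w=0\}\). Moreover, if \((f,\omega)\) is admissible and \(\theta(m|w|^2)w\in\NN\) for all \(m\in\N\), then \(w\in\NN\).
\end{lemma}
\begin{proof}
The fields \(w_m\coloneqq\theta(m|w|^2)w\) converge to \(w\) pointwise and satisfy \(|w_m|\leq|w|\). By \eqref{eq:kato},
\[
\big|\dv w_m-\theta(m|w|^2)\dv w\big|\leq4|\nabla w|\,\one_{\{0<|w|^2\leq2/m\}}.
\]
Hence \(\dv w_m\to\one_{\{w\neq0\}}\dv w\) in \(L^2\). The divergence is a closed operator, so the limit equals \(\dv w\). This is the first claim. It also follows that \(\Lambda(aw_m)\to\Lambda(aw)\) for every \(a\in\A\), which gives the second.
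\end{proof}

The next result says that testing against \emph{all} the fields \(\nabla g_j\) detects the Sobolev property. Its proof is the usual regularisation by heat flow.

\begin{proposition}\label{prop:all}
Let \((f,\omega)\) be admissible, with \(\omega\in L^p(T\X)\). If \(\nabla g_j\in\NN\) for every \(j\), then \(f\in W^{1,p}(\X)\) and \(\nabla f=\omega\).
\end{proposition}
\begin{proof}
By \eqref{eq:dense} and dominated convergence, \(\nabla h\in\NN\) for every \(h\in\Test(\X)\). Thus \(\Lambda=0\) on \(\V\).

Fix \(w\in\V\) and \(t>0\), and let \(w_k\in\V\) approximate \({\sf H}_tw\) as in Section \ref{ss:calculus}. Put \(M\coloneqq(\|{\sf H}_tw\|_\infty+1)^2\) and \(\tilde w_k\coloneqq(1-\theta(|w_k|^2/M))w_k\in\V\). The sets \(A_k\coloneqq\{|w_k|^2\geq M\}\) have measure tending to zero, and \eqref{eq:kato} gives
\[
|\dv\tilde w_k-\dv w_k|\leq(|\dv w_k|+4|\nabla w_k|)\one_{A_k}.
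\]
The right-hand side tends to \(0\) in \(L^2\). The fields \(\tilde w_k\) are uniformly bounded and converge to \({\sf H}_tw\) in measure. We may therefore pass to the limit in \(\Lambda(\tilde w_k)=0\). Using \eqref{eq:hodge}, we get
\[
\int\la\nabla{\sf P}_tf,w\ra\,\d\mm=-\int f\dv{\sf H}_tw\,\d\mm
=\int\la\omega,{\sf H}_tw\ra\,\d\mm\leq e^{-Kt}\int|w|\,{\sf P}_t|\omega|\,\d\mm .
\]
Choosing \(w=a\nabla g_j\) with \(0\leq a\in\LIP\), we deduce that \(|\nabla{\sf P}_tf|\leq e^{-Kt}{\sf P}_t|\omega|\) a.e. Hence \({\sf P}_tf\in W^{1,p}(\X)\), and letting \(t\searrow0\) gives \(f\in W^{1,p}(\X)\). Finally, \(\nabla f\) and \(\omega\) have the same integral against each of the fields \(a\nabla g_j\), so they coincide.
\end{proof}

\section{Generic orthogonal frames}

\subsection{Construction}
Fix any \(\bar u_1,\dots,\bar u_n\in\Test^\infty(\X)\), and numbers \(\eps_j>0\) with \(\sum_j\eps_j(\|g_j\|_{\rm T}+\|g_j^2\|_{\rm T})<\infty\). Let \(\Omega\) be the set of sequences \(\xi=(s_{ij},t_{ij})_{1\leq i\leq n,\,j\in\N}\) with entries in \([-1,1]\), equipped with the product of the uniform probability measures. For \(\xi\in\Omega\), define
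\begin{equation}\label{eq:u}
u_i\coloneqq\bar u_i+\sum_j\eps_j\,(s_{ij}\,g_j+t_{ij}\,g_j^2)\in\Test^\infty(\X),\qquad i=1,\dots,n.
\end{equation}

We orthogonalise the gradients of these functions recursively. Put \(E_0\coloneqq1\) and \(Q_0w\coloneqq w\). For \(k=1,\dots,n\), put
\begin{equation}\label{eq:frame}
v_k\coloneqq Q_{k-1}\nabla u_k,\qquad E_k\coloneqq\prod_{i\leq k}|v_i|^2,\qquad
Q_kw\coloneqq E_kw-\sum_{i\leq k}\Big(\prod_{l\leq k,\,l\neq i}|v_l|^2\Big)\la w,v_i\ra\,v_i .
\end{equation}
By induction, the fields \(v_i\) are pairwise orthogonal. At each point, \(Q_k\) is \(E_k\) times the orthogonal projection onto \(\{v_1,\dots,v_k\}^\perp\). In particular \(|Q_kw|\leq E_k|w|\) and \(Q_n=0\). By \eqref{eq:kato}, \(E_k\in\A\) and \(Q_k\V\subseteq\V\), and each \(v_k\) is an \(\A\)-linear combination of \(\nabla u_1,\dots,\nabla u_k\). Note that \(Q_k\) depends only on \(u_1,\dots,u_k\).

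\subsection{Transversality}
Fix a countable set \(\mathscr D\subseteq\LIP\) that is dense in \(L^1(\mu)\) for every finite Borel measure \(\mu\) on \(\X\). To every triple \((k,j,m)\), with \(0\leq k\leq n-1\) and \(j,m\in\N\), we attach the objects
\begin{equation}\label{eq:objects}
\begin{gathered}
c\coloneqq\nabla g_j,\qquad z\coloneqq Q_kc,\qquad U\coloneqq\{|z|^2>1/m\},\\
\chi\coloneqq\theta(m|z|^2)\in\A,\qquad
\rho\coloneqq\frac{\la v_{k+1},z\ra}{\max\{|z|^2,1/m\}}\in\A .
\end{gathered}
\end{equation}
On \(U\), the function \(\rho\) is the component of \(v_{k+1}\) along \(z\). The function \(\chi\) vanishes outside \(U\). We also attach a countable family \(\F\subseteq\V\):
\[
\F\coloneqq
\begin{cases}
\{av_1:a\in\mathscr D\}&\text{if }k\geq1,\\[2pt]
\{\theta(l|\nu|^2)\,c:l\in\N\},\quad\text{where }\nu\coloneqq|c|^2v_1-\la v_1,c\ra c,&\text{if }k=0.
\end{cases}
\]

\begin{definition}[Generic parameter]
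We call \(\xi\in\Omega\) \textbf{generic} if, for every triple \((k,j,m)\),
\begin{gather}
\rho\neq0\quad\mm\text{-a.e.\ on }U,\label{eq:G1}\\
\inf_{y\in\F}\ \liminf_{\N\ni r\to\infty}\ r\int_{\{|\rho|\leq2/r\}}\chi\,\big|\la z-y,\nabla\rho\ra\big|\,\d\mm=0.\label{eq:G2}
\end{gather}
\end{definition}

Condition \eqref{eq:G2} says that the flux of \(z\) through the level set \(\{\rho=0\}\) can be reproduced, up to a small error, by a field in \(\F\).

\begin{proposition}\label{prop:generic}
Almost every \(\xi\in\Omega\) is generic. For generic \(\xi\), the fields \(v_1,\dots,v_n\) are non-zero \(\mm\)-a.e.
\end{proposition}
\begin{proof}
There are countably many triples, so for the first claim we may fix one of them.

\step1 We first check measurability. The map \(\xi\mapsto u_i\) is continuous from the product topology to \(\|\cdot\|_{\rm T}\). The fields \(v_i\), \(z\) and \(\nu\) are combinations of \(\nabla u_1,\dots,\nabla u_n,c\), with coefficients that are polynomials in the scalar products of the latter. By \eqref{eq:hess}, these fields and the gradients of their scalar products depend continuously on \(\xi\) in \(L^2\). On \(U\), both \(\rho\) and \(\nabla\rho\) are rational expressions in these quantities. Hence \eqref{eq:G1} and \eqref{eq:G2} define Borel subsets of \(\Omega\), and we may use Fubini's theorem.

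\step2 Freeze all the entries of \(\xi\) except \(s\coloneqq s_{k+1,j}\) and \(t\coloneqq t_{k+1,j}\). These two entries contribute \(\eps_j(s+2tg_j)c\) to \(\nabla u_{k+1}\), and therefore \(\eps_j(s+2tg_j)z\) to \(v_{k+1}\). The objects \(z\), \(U\), \(\chi\) and \(\F\) do not depend on \((s,t)\). For \(k=0\), this is because \(\nu\) is unchanged when a multiple of \(c\) is added to \(v_1\). Let \(\rho_0\) be the function \(\rho\) corresponding to \(s=t=0\). Then
\begin{equation}\label{eq:rho}
\rho=\rho_t+\eps_js\quad\text{on }U,\qquad\text{where }\rho_t\coloneqq\rho_0+2\eps_jt\,g_j\in\A .
\end{equation}
By locality, \(\nabla\rho=\nabla\rho_t\) a.e.\ on \(U\). For fixed \(t\), only countably many level sets of \(\rho_t\) have positive measure. This proves that \eqref{eq:G1} holds for almost every \(\xi\).

\step3 For \(y\in\F\), consider the finite measure on \(\R\)
\[
\lambda_y\coloneqq(\rho_t)_\#\big(\chi\,|\la z-y,\nabla\rho_t\ra|\,\mm\big),
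\]
which does not depend on \(s\). We claim that \eqref{eq:G2} holds for a.e.\ \(s\) as soon as
\begin{equation}\label{eq:mass}
\inf_{y\in\F}\lambda_y(\R)=0.
\end{equation}
Let \(D_y\) be the density of the absolutely continuous part of \(\lambda_y\). By \eqref{eq:rho} and Lebesgue's differentiation theorem, for a.e.\ \(s\) and all \(y\in\F\) we have
\[
r\int_{\{|\rho|\leq2/r\}}\chi\,|\la z-y,\nabla\rho\ra|\,\d\mm
=r\,\lambda_y\big([-\eps_js-2/r,-\eps_js+2/r]\big)\longrightarrow4D_y(-\eps_js).
\]
Since \(\int_\R\inf_yD_y\leq\inf_y\lambda_y(\R)\), the claim follows.

\step4 We prove \eqref{eq:mass} for \(k=0\). As \(n\geq2\), at a.e.\ point \(x\) with \(c(x)\neq0\) some \(\nabla g_{j'}(x)\) is not parallel to \(c(x)\). Then \(\nu(x)\) is a non-constant affine function of \(s_{1j'}\), so it vanishes with probability zero. By Fubini's theorem, for almost every choice of the frozen entries we have \(\nu\neq0\) a.e.\ on \(\{c\neq0\}\). For such a choice, and for \(y=\theta(l|\nu|^2)c\), dominated convergence gives
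\[
\lambda_y(\R)=\int\chi\,\big(1-\theta(l|\nu|^2)\big)\,|\la c,\nabla\rho_t\ra|\,\d\mm\longrightarrow0\quad\text{as }l\to\infty.
\]

\step5 We prove \eqref{eq:mass} for \(k\geq1\). Apply Step 2 to the triples \((0,j,m')\), \(m'\in\N\). It shows that, for almost every choice of the frozen entries, \(\la v_1,c\ra\neq0\) a.e.\ on \(\{c\neq0\}\supseteq U\). Now
\[
\la v_1,\nabla\rho_t\ra=\la v_1,\nabla\rho_0\ra+2\eps_jt\,\la v_1,c\ra .
\]
Thus the sets \(U\cap\{\la v_1,\nabla\rho_t\ra=0\}\) are essentially disjoint as \(t\) varies, and all but countably many of them are negligible. For the corresponding values of \(t\), put
\[
\mu\coloneqq\chi\,|\la v_1,\nabla\rho_t\ra|\,\mm,\qquad
\alpha\coloneqq\one_U\,\frac{\la z,\nabla\rho_t\ra}{\la v_1,\nabla\rho_t\ra}.
\]
The measure \(\mu\) is finite, \(\alpha\in L^1(\mu)\), and \(\lambda_{av_1}(\R)=\|\alpha-a\|_{L^1(\mu)}\). The density of \(\mathscr D\) yields \eqref{eq:mass}. Hence almost every \(\xi\) is generic.

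\step6 Let \(\xi\) be generic, and suppose that \(E_k>0\) a.e.\ for some \(k<n\). Then \(Q_k\neq0\) a.e., so the sets \(U\) attached to the triples \((k,j,m)\), \(j,m\in\N\), cover almost all of \(\X\). By \eqref{eq:G1}, \(v_{k+1}\neq0\) a.e. The second claim follows by induction.
\end{proof}

\subsection{Integration by parts along \texorpdfstring{\(n\)}{n} fields}
We come to the central result. Observe that the set of generic parameters does not depend on the function \(f\) that is being tested.

\begin{theorem}[\(n\) vector fields suffice]\label{thm:frame}
Assume \eqref{eq:standing} and let \(\xi\) be generic. Let \((f,\omega)\) be an admissible pair, with \(\omega\in L^p(T\X)\). Suppose that
\[
\int f\dv(av_i)\,\d\mm=-\int a\,\la\omega,v_i\ra\,\d\mm\quad\text{for every }a\in\A\text{ and }i=1,\dots,n.
\]
Then \(f\in W^{1,p}(\X)\) and \(\nabla f=\omega\).
\end{theorem}
\begin{proof}
By assumption, \(v_1,\dots,v_n\in\NN\). Fix \(j\) with \(c\coloneqq\nabla g_j\) not identically zero. By Proposition \ref{prop:all}, it is enough to prove that \(c\in\NN\). Since \(\NN\) is an \(\A\)-module, \eqref{eq:frame} gives
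\begin{equation}\label{eq:congruent}
Q_kc-E_kc\in\NN\quad\text{for }k=0,\dots,n.
\end{equation}
We show by downward induction that \(E_kc\in\NN\) for all \(k\); the case \(k=0\) is our goal. For \(k=n\), this follows from \eqref{eq:congruent}, because \(Q_n=0\). Let \(k<n\) and assume that \(E_{k+1}c\in\NN\). Fix \(m\in\N\), and use the notation \eqref{eq:objects} for the triple \((k,j,m)\).

\step1 Suppose that \(a\in\A\) vanishes a.e.\ on \(\{E_{k+1}<\delta\}\), for some \(\delta>0\). Then
\[
ac=\frac{a}{\max\{E_{k+1},\delta\}}\,E_{k+1}c\in\NN,
\]
and hence also \(az\in\NN\) by \eqref{eq:congruent}. We use this observation twice.

First, on \(U\) we have \(|v_{k+1}|\geq|\rho||z|\) and \(E_k\geq|z|/\|c\|_\infty\). Thus \(E_{k+1}=E_k|v_{k+1}|^2\) is bounded away from zero on \(U\cap\{|\rho|>1/r\}\), and so
\begin{equation}\label{eq:away}
\theta(r|\rho|)\,\chi z\in\NN\quad\text{for every }r\in\N.
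\end{equation}
Second, we have \(\F\subseteq\NN\). This is clear for \(k\geq1\). For \(k=0\), it holds because \(|\nu|\leq|c|^2|v_1|\), so that \(E_1=|v_1|^2\) is bounded away from zero on \(\{|\nu|^2>1/l\}\).

\step2 Fix \(a\in\A\) and \(y\in\F\). Put \(w\coloneqq a\chi(z-y)\) and \(\psi_r\coloneqq1-\theta(r|\rho|)\in\A\). By \eqref{eq:away} and the fact that \(y\in\NN\),
\[
\Lambda(a\chi z)=\Lambda(\psi_r\,a\chi z)=\Lambda(\psi_rw)
=\int\psi_r\big(f\dv w+\la\omega,w\ra\big)\,\d\mm+\int f\,\la\nabla\psi_r,w\ra\,\d\mm .
\]
As \(r\to\infty\), the functions \(\psi_r\) converge boundedly to \(\one_{\{\rho=0\}}\). By \eqref{eq:G1}, \(w=0\) a.e.\ on \(\{\rho=0\}\). By Lemma \ref{lem:trunc}, \(\dv w=0\) a.e.\ on the same set. Hence the first integral tends to zero, and
\[
|\Lambda(a\chi z)|\leq\|f\|_\infty\|a\|_\infty\liminf_{r\to\infty}\ r\int_{\{|\rho|\leq2/r\}}\chi\,|\la z-y,\nabla\rho\ra|\,\d\mm .
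\]
Taking the infimum over \(y\in\F\) and using \eqref{eq:G2}, we obtain \(\Lambda(a\chi z)=0\).

\step3 We have shown that \(\theta(m|z|^2)z\in\NN\) for every \(m\). By Lemma \ref{lem:trunc}, \(Q_kc=z\in\NN\). Then \eqref{eq:congruent} gives \(E_kc\in\NN\), which completes the induction.
\end{proof}

\begin{remark}{\rm
It is not enough that the fields be independent almost everywhere. On the flat torus \((\R/2\pi\mathbb Z)^2\), the fields \(\sin x_1\,\partial_1\) and \(\sin x_2\,\partial_2\) are orthogonal and a.e.\ non-zero. The indicator function of \(\{0<x_1<\pi\}\) has zero weak derivative along both, but it is not Sobolev.
\fr}\end{remark}

\section{Testing the Sobolev property along \texorpdfstring{\(n\)}{n} directions}

\subsection{Test plans tangent to a vector field}
For a vector field \(w\), let \(\hat w\coloneqq w/|w|\) on \(\{w\neq0\}\) and \(\hat w\coloneqq0\) elsewhere.

\begin{definition}[Tangent plan]
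A \(q\)-test plan \(\ppi\) is \textbf{tangent} to \(w\) if, for every \(f\in\LIP\),
\begin{equation}\label{eq:tangent}
(f\circ\gamma)'_t=|\dot\gamma_t|\,\la\nabla f,\hat w\ra(\gamma_t)\quad\text{for }(\ppi\otimes\mathcal L^1)\text{-a.e.\ }(\gamma,t).
\end{equation}
\end{definition}

By density, \eqref{eq:tangent} then holds for every \(f\in W^{1,p}(\X)\).

We need the \textbf{superposition principle} in \(\R^\infty\) \cite[Theorem 7.1]{AT}. Let \((\nu_t)_{t\in[0,1]}\) be a weakly continuous curve of probability measures on \(\R^\infty\). Suppose that it solves the continuity equation, in duality with smooth cylindrical functions, for a time-dependent Borel vector field whose components are bounded. Then the \(\nu_t\) are the time marginals of a probability measure concentrated on the integral curves of that field.

The proof below combines this principle with the linear interpolation of Dacorogna and Moser \cite{DM}, and with a reparametrisation in the spirit of \cite{ADMS}.

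\begin{proposition}\label{prop:plan}
Let \(w\in\V\) be not identically zero. There is an \(\infty\)-test plan \(\ppi\), tangent to \(w\), with the following property for every \(p\in(1,\infty)\). Suppose that \(f\in L^\infty(\mm)\) has bounded support and that \(G\in L^1(\mm)\cap L^p(\mm)\) is a \((\ppi,p)\)-weak upper gradient of \(f\). Then there is \(g\in L^1(\mm)\) such that
\begin{equation}\label{eq:ibp}
|g|\leq G|w|\quad\text{and}\quad\int f\dv(aw)\,\d\mm=-\int ag\,\d\mm\quad\text{for every }a\in\A.
\end{equation}
\end{proposition}
\begin{proof}
In Steps 1--3 we assume that \(w\) has bounded support. We fix Borel representatives of all functions.

\step1 Put \(\sigma\coloneqq\dv w\), so that \(\sigma\in L^1(\mm)\) and \(\int\sigma\,\d\mm=0\). Define
\[
\varrho_t\coloneqq|w|+(1-t)\sigma^++t\sigma^-,\qquad w_t\coloneqq\one_{\{w\neq0\}}\,w/\varrho_t .
\]
Then \(|w_t|\leq1\), and \(\varrho_t=0\) a.e.\ on \(\{w=0\}\) by Lemma \ref{lem:trunc}. The measures \(\varrho_t\mm\) have constant finite mass, and for every bounded Lipschitz function \(\varphi\)
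\begin{equation}\label{eq:ce}
\frac{\d}{\d t}\int\varphi\varrho_t\,\d\mm=-\int\varphi\sigma\,\d\mm=\int\la\nabla\varphi,w_t\ra\varrho_t\,\d\mm .
\end{equation}

Let \((\varphi_l)_l\) list the functions \(g_j\) and the functions \(\min\{\sfd(\cdot,x),1\}\), with \(x\) in a countable dense set. The map \(J\coloneqq(\varphi_l)_l\colon\X\to\R^\infty\) is continuous and injective. By \eqref{eq:ce} and the chain rule, the measures \(J_\#(\varrho_t\mm)\) solve the continuity equation for the field with components \(\la\nabla\varphi_l,w_t\ra\circ J^{-1}\). Apply the superposition principle.

Almost every resulting curve lies in \(J(\X)\) at rational times. Its preimage at those times is \(1\)-Lipschitz, because the functions \(\min\{\sfd(\cdot,x),1\}\) determine \(\min\{\sfd,1\}\). By completeness, the preimage extends to a curve in \(\X\). We obtain a finite measure \(\eeta\) on \(C([0,1],\X)\), with \((\e_t)_\#\eeta=\varrho_t\mm\) for all \(t\), such that for \(\eeta\)-a.e.\ \(\gamma\), a.e.\ \(t\) and all \(j\)
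\begin{equation}\label{eq:eta}
(g_j\circ\gamma)'_t=\la\nabla g_j,w_t\ra(\gamma_t),\qquad|\dot\gamma_t|\leq|w_t|(\gamma_t),\qquad|w_t|(\gamma_t)>0.
\end{equation}

\step2 For such a curve \(\gamma\), the function \(\tau(t)\coloneqq\int_0^t|w_r|(\gamma_r)\,\d r\) is a homeomorphism onto an interval \([0,L(\gamma)]\). Both \(\tau\) and \(\tau^{-1}\) are absolutely continuous. The curve \(\bar\gamma\coloneqq\gamma\circ\tau^{-1}\) is \(1\)-Lipschitz and satisfies \((g_j\circ\bar\gamma)'=\la\nabla g_j,\hat w\ra\circ\bar\gamma\). For every Borel set \(A\),
\begin{equation}\label{eq:bary}
\int\!\!\int_0^{L(\gamma)}\one_A(\bar\gamma_s)\,\d s\,\d\eeta(\gamma)=\int_0^1\!\!\int_A|w_t|\varrho_t\,\d\mm\,\d t=\int_A|w|\,\d\mm .
\end{equation}

For \(\ell=2^{-r}\), \(r\in\N\), let \(\ppi^\ell\) be the image of \(\eeta\otimes\mathcal L^1\), restricted to \(\{(\gamma,s):0\leq s\leq L(\gamma)-\ell\}\), under the map \((\gamma,s)\mapsto(t\mapsto\bar\gamma_{s+\ell t})\). By \eqref{eq:bary}, \((\e_t)_\#\ppi^\ell\leq|w|\mm\) for all \(t\). Hence a multiple \(\ppi\) of \(\sum_\ell\ell\,\ppi^\ell\) is an \(\infty\)-test plan, concentrated on \(1\)-Lipschitz curves.

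Along \(\ppi^\ell\)-a.e.\ curve \(\beta\) we have \(|\dot\beta|\leq\ell\), and
\[
\ell\,|\la\nabla g_j,\hat w\ra|\circ\beta=|(g_j\circ\beta)'|\leq|\dot\beta|\,|\nabla g_j|\circ\beta\quad\text{for all }j .
\]
The vectors \(\nabla g_j(x)\) are dense in \(\R^n\), so \(|\dot\beta|=\ell\). Thus \eqref{eq:tangent} holds for each \(g_j\), and by density for every function in \(W^{1,2}(\X)\). In particular, \(\ppi\) is tangent to \(w\).

\step3 Let \(f\) and \(G\) be as in the statement, and let \(a\in\A\). Put \(F\coloneqq af\) and \(H\coloneqq f\la\nabla a,\hat w\ra\). We apply the Leibniz rule along the curves of each \(\ppi^\ell\). It shows that, for \(\eeta\)-a.e.\ \(\gamma\), the function \(F\circ\bar\gamma\) is in \(W^{1,1}_{loc}(0,L(\gamma))\), with
\[
|(F\circ\bar\gamma)'-H\circ\bar\gamma|\leq(|a|G)\circ\bar\gamma .
\]
Returning to the parameter \(t\), for a.e.\ \(t_0<t_1\) and \(\eeta\)-a.e.\ \(\gamma\) we get
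\[
\Big|F(\gamma_{t_1})-F(\gamma_{t_0})-\int_{t_0}^{t_1}(H|w_t|)(\gamma_t)\,\d t\Big|\leq\int_{t_0}^{t_1}(|a|G|w_t|)(\gamma_t)\,\d t .
\]
Integrate with respect to \(\eeta\) and divide by \(t_1-t_0\). Since \(\varrho_{t_1}-\varrho_{t_0}=-(t_1-t_0)\sigma\) and \(|w_t|\varrho_t=|w|\), the result is
\begin{equation}\label{eq:ineq}
\Big|\int f\dv(aw)\,\d\mm\Big|=\Big|\int F\sigma+H|w|\,\d\mm\Big|\leq\int|a|\,G|w|\,\d\mm .
\end{equation}
The Hahn--Banach theorem in \(L^1(G|w|\mm)\) now gives \eqref{eq:ibp}.

\step4 For general \(w\), take \(\chi_R\in\LIP\) with values in \([0,1]\) and equal to \(1\) on the ball \(B_R\) around a fixed point. Apply the previous steps to \(\chi_Rw\), for all large \(R\in\N\). The resulting plans are tangent to \(w\). Let \(\ppi\) be a convex combination of all of them, with positive weights decaying fast enough to keep the compression bounded. If the support of \(f\) lies in \(B_R\), then \(f\dv(a\chi_Rw)=f\dv(aw)\). Hence \eqref{eq:ineq} holds for \(w\), and \eqref{eq:ibp} follows as before.
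\end{proof}

\subsection{Beppo Levi's theorem on \texorpdfstring{\(\RCD\)}{RCD} spaces}
To reduce to admissible pairs, we use the following truncations. Given \(f\in L^p(\mm)\) and \(R\in\N\), put
\begin{equation}\label{eq:cut}
\chi_R\coloneqq\big(1-\sfd(\cdot,B_R)\big)^+,\qquad T_Rf\coloneqq\max\{-R,\min\{f,R\}\},\qquad f_R\coloneqq\chi_R\,T_Rf .
\end{equation}
Then \(f_R\) is bounded and has bounded support, and \(f_R\to f\) in \(L^p(\mm)\).

\begin{theorem}[Beppo Levi's theorem]\label{thm:levi}
Let \((\X,\sfd,\mm)\) be an \(\RCD(K,N)\) space of essential dimension \(n\geq2\), or more generally assume \eqref{eq:standing}. Then there exist pairwise orthogonal and a.e.\ non-zero vector fields \(v_1,\dots,v_n\in\V\), and \(\infty\)-test plans \(\ppi_1,\dots,\ppi_n\) with \(\ppi_i\) tangent to \(v_i\), such that for every \(p\in(1,\infty)\)
\[
W^{1,p}(\X)=\bigcap_{i=1}^nW^{1,p}_{\ppi_i}(\X).
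\]
Moreover, every \(f\in W^{1,p}(\X)\) satisfies, \(\mm\)-a.e.,
\[
|Df|_{\ppi_i,p}=|\la\nabla f,\hat v_i\ra|,\qquad|Df|_p^2=\sum_{i=1}^n|Df|_{\ppi_i,p}^2 .
\]
\end{theorem}
\begin{proof}
Fix a generic \(\xi\), which exists by Proposition \ref{prop:generic}. Let \(v_i\) be given by \eqref{eq:frame}, and let \(\ppi_i\) be the plan that Proposition \ref{prop:plan} associates with \(v_i\).

Suppose that \(f\in W^{1,p}_{\ppi_i}(\X)\) for all \(i\), and put \(G_i\coloneqq|Df|_{\ppi_i,p}\). By the chain and Leibniz rules along curves,
\[
G_{i,R}\coloneqq\chi_RG_i+|f|\,\one_{\{0<\chi_R<1\}}\in L^1(\mm)\cap L^p(\mm)
\]
is a \((\ppi_i,p)\)-weak upper gradient of \(f_R\). Let \(g_{i,R}\) be the function that \eqref{eq:ibp} associates with \(f_R\) and \(v_i\). Define
\[
\omega_R\coloneqq\sum_{i=1}^n\frac{g_{i,R}}{|v_i|^2}\,v_i .
\]
By orthogonality, \(\la\omega_R,v_i\ra=g_{i,R}\) and \(|\omega_R|^2\leq\sum_iG_{i,R}^2\). Theorem \ref{thm:frame} gives \(f_R\in W^{1,p}(\X)\) and \(|Df_R|_p=|\omega_R|\). Since \(G_{i,R}\to G_i\) in \(L^p(\mm)\), we conclude that \(f\in W^{1,p}(\X)\) and
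\[
|Df|_p^2\leq\sum_{i=1}^n|Df|_{\ppi_i,p}^2 .
\]

Conversely, let \(f\in W^{1,p}(\X)\). By \eqref{eq:tangent}, \(f\in W^{1,p}_{\ppi_i}(\X)\) and \(|Df|_{\ppi_i,p}\leq|\la\nabla f,\hat v_i\ra|\). The fields \(\hat v_i\) form an orthonormal basis, so \(\sum_i\la\nabla f,\hat v_i\ra^2=|Df|_p^2\). Hence all the inequalities are equalities.
\end{proof}

\begin{corollary}
The \(\infty\)-test plan \(\ppi\coloneqq\frac1n\sum_i\ppi_i\) satisfies \(W^{1,p}_\ppi(\X)=W^{1,p}(\X)\) for every \(p\in(1,\infty)\), and
\[
|Df|_{\ppi,p}\leq|Df|_p\leq\sqrt n\,|Df|_{\ppi,p}\quad\text{for every }f\in W^{1,p}(\X).
\]
\end{corollary}
\begin{proof}
A function is a \((\ppi,p)\)-weak upper gradient if and only if it is a \((\ppi_i,p)\)-weak upper gradient for every \(i\). Thus \(|Df|_{\ppi,p}=\max_i|Df|_{\ppi_i,p}\), and Theorem \ref{thm:levi} applies.
\end{proof}

\subsection{Gradient flows}
If we give up orthogonality, we can use genuine flows. By \cite{AT}, every \(u\in\Test^\infty(\X)\) has a unique \textbf{regular Lagrangian flow}. It is a Borel map \(F_\cdot\colon\X\to C([0,1],\X)\), with \(F_0={\rm id}\), such that for every \(h\in W^{1,2}(\X)\) and a.e.\ \(x\) the function \(t\mapsto h(F_t(x))\) is in \(W^{1,1}(0,1)\), with derivative \(\la\nabla h,\nabla u\ra(F_t(x))\). Moreover,
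\begin{equation}\label{eq:compr}
(F_t)_\#\mm=\varrho_t\mm,\qquad e^{-t\|\Delta u\|_\infty}\leq\varrho_t\leq e^{t\|\Delta u\|_\infty}.
\end{equation}
The upper bound is proved in \cite{AT}. The lower bound follows by applying it to the flow of \(-u\), which inverts \(F_t\) by uniqueness.

\begin{theorem}[\(n\) generic gradient flows suffice]\label{thm:flows}
Assume \eqref{eq:standing}. For almost every \(\xi\in\Omega\), the flows \(F^1,\dots,F^n\) of the functions \(u_1,\dots,u_n\) in \eqref{eq:u} have the following property. For every \(p\in(1,\infty)\), \(f\in L^p(\mm)\) and \(\omega\in L^p(T\X)\), the following are equivalent:
\begin{itemize}
\item[\rm i)] \(f\in W^{1,p}(\X)\) and \(\nabla f=\omega\).
\item[\rm ii)] For \(i=1,\dots,n\) and \(\mm\)-a.e.\ \(x\), the function \(t\mapsto f(F^i_t(x))\) is in \(W^{1,1}(0,1)\), with derivative \(\la\omega,\nabla u_i\ra(F^i_t(x))\).
\end{itemize}
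In particular, the \(n\)-tuples with this property are dense in \(\Test^\infty(\X)^n\).
\end{theorem}
\begin{proof}
Let \(\xi\) be generic. The implication i)\(\Rightarrow\)ii) follows from \eqref{eq:compr} and the density of \(\LIP\).

Assume ii). It then holds also for the admissible pair formed by the function \(f_R\) in \eqref{eq:cut} and
\[
\omega_R\coloneqq\chi_R\one_{\{|f|<R\}}\,\omega+T_Rf\,\nabla\chi_R .
\]
Fix \(i\), and let \(\varrho_t\) be the density in \eqref{eq:compr} for \(F^i\). For \(\varphi\in\LIP\) we have
\[
\int\varphi\,\frac{\varrho_t-1}t\,\d\mm=\frac1t\int_0^t\!\!\int\la\nabla\varphi,\nabla u_i\ra\varrho_r\,\d\mm\,\d r\longrightarrow-\int\varphi\,\Delta u_i\,\d\mm\quad\text{as }t\searrow0.
\]
By \eqref{eq:compr}, the functions \((\varrho_t-1)/t\) are uniformly bounded. Hence they converge to \(-\Delta u_i\) weakly\(^*\) in \(L^\infty(\mm)\).

Let \(a\in\A\). Along a.e.\ trajectory, \(af_R\) has derivative \(H\coloneqq a\la\omega_R,\nabla u_i\ra+f_R\la\nabla a,\nabla u_i\ra\in L^1(\mm)\). Thus, for a.e.\ \(t_0<t\),
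\[
\int af_R\,(\varrho_t-\varrho_{t_0})\,\d\mm=\int_{t_0}^t\!\!\int H\varrho_r\,\d\mm\,\d r .
\]
Let \(t_0\searrow0\), divide by \(t\), and let \(t\searrow0\). We get \(-\int af_R\Delta u_i\,\d\mm=\int H\,\d\mm\). This means that \(\nabla u_i\) belongs to the module \(\NN\) of the pair \((f_R,\omega_R)\).

The fields \(v_k\) are \(\A\)-linear combinations of the \(\nabla u_i\), so they belong to \(\NN\) too. By Theorem \ref{thm:frame}, \(f_R\in W^{1,p}(\X)\) and \(\nabla f_R=\omega_R\). Since \(\omega_R\to\omega\) in \(L^p(T\X)\), we obtain i). The last claim holds because the \(\bar u_i\) are arbitrary and the \(\eps_j\) can be taken as small as we like.
\end{proof}

\subsection{Optimality}

\begin{proposition}[\(n-1\) vector fields never suffice]\label{prop:optimal}
Assume \eqref{eq:standing}. Let \(w_1,\dots,w_{n-1}\) be any measurable vector fields. Let \(\Pi\) be any family of \(q\)-test plans, each of which is tangent to one of these fields. Then \(W^{1,p}_\Pi(\X)\neq W^{1,p}(\X)\).
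\end{proposition}
\begin{proof}
Let \(P\) be the pointwise orthogonal projection onto the span of \(w_1,\dots,w_{n-1}\). By \eqref{eq:tangent}, \(|P\nabla f|\) is a \((\Pi,p)\)-weak upper gradient of every \(f\in\LIP\). Suppose that \(W^{1,p}_\Pi(\X)=W^{1,p}(\X)\).

Take any sequence \(f_k\in\LIP\) with \(\|f_k\|_p+\|P\nabla f_k\|_p\leq1\). For \(\alpha\in\ell^1\), the function \(\sum_k\alpha_kf_k\) has the \((\Pi,p)\)-weak upper gradient \(\sum_k|\alpha_k||P\nabla f_k|\). It therefore belongs to \(W^{1,p}(\X)\). By the closed graph theorem, this defines a bounded operator \(\ell^1\to W^{1,p}(\X)\), so \(\sup_k\|\nabla f_k\|_p<\infty\). As the sequence was arbitrary, there is \(C\) such that
\[
\|\nabla f\|_p\leq C\big(\|f\|_p+\|P\nabla f\|_p\big)\quad\text{for every }f\in\LIP .
\]

Apply this to \(f=a\operatorname{dist}(g_j,\delta\mathbb Z)\), with \(a\in\LIP\), and let \(\delta\searrow0\). We get \(\|a\nabla g_j\|_p\leq C\|aP\nabla g_j\|_p\) for every \(a\). Hence \(|\nabla g_j|\leq C|P\nabla g_j|\) a.e.\ for every \(j\). This is impossible, because \(\{\nabla g_j(x)\}_j\) is dense in \(\R^n\) and \(P\) has a non-trivial kernel at a.e.\ point.
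\end{proof}

\begin{remark}\label{rmk:star}{\rm
On a general space, the number of vector fields needed to detect Sobolev functions by integration by parts is not bounded in terms of the dimension. Consider a star made of \(m\) unit segments, with the length measure. It is one-dimensional and doubling, and it supports a Poincar\'e inequality. A vector field with divergence in \(L^2\) has fluxes \(b_1,\dots,b_m\) at the centre, with \(\sum_lb_l=0\). The function equal to \(\alpha_l\) on the \(l\)-th segment has zero weak derivative along that field exactly when \(\sum_l\alpha_lb_l=0\). Thus fewer than \(m-1\) fields always miss some discontinuous function.
\fr}\end{remark}

Test plans can see more than integration by parts, since their curves may branch. Remark \ref{rmk:star} therefore leaves the following question open.

\begin{problem}\label{pb:general}
Let \((\X,\sfd,\mm)\) be any metric measure space whose \(p\)-cotangent module has dimension at most \(n\). Are there \(n\) vector fields, and \(q\)-test plans \(\ppi_1,\dots,\ppi_n\) moving parallel to them, such that a function with weak upper gradients along these plans is Sobolev as soon as its \(n\) directional derivatives are the components of a \(p\)-integrable covector field?
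\end{problem}

\end{document}
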